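\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,top=2.54cm,bottom=2.54cm,left=1.90cm,right=1.90cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\overline{\mathcal{G}}}
\newcommand{\fb}{\overline{f}}
\newcommand{\jr}{\langle r\rangle}
\DeclareMathOperator{\Div}{div}

\title[Polymers and turbulence: a short proof of the scaling limit]
{Stretching of polymers and turbulence: a short proof of the stochastic scaling limit, with a rate}
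\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Flandoli and Tahraoui proved that the density of dilute Hookean polymers, driven by a white-in-time velocity with frequencies $N\le|k|\le 2N$, converges as $N\to\infty$ to the solution of a deterministic Fokker--Planck equation with an extra diffusion in the elongation variable. We give a short proof under the same assumptions. One energy inequality, in a norm that is $H^{-1}$ in the position and $L^2$ in the elongation, yields both uniqueness and convergence. Tightness, Skorokhod's theorem and mollifier estimates are not needed. The mean square error is $O(N^{-2}\log N)$, so the whole sequence converges almost surely on the original probability space.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A polymer carried by a turbulent fluid is stretched by the velocity gradient and pulled back by its own elasticity. The balance decides whether it stays coiled or unravels, and physical theory predicts a power law for its length \cite{Balk,Chertkov}. The simplest description is the \emph{Hookean} dumbbell, with centre $X_t$ and end-to-end vector $R_t$:
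\begin{equation}\label{dumbbell}
dX_t=u(X_t,t)\,dt,\qquad
dR_t=\Big(\nabla u(X_t,t)R_t-\frac1\beta R_t\Big)dt+\sqrt2\,\sigma\,d\mathcal W_t .
\end{equation}
Here $u$ is the fluid velocity, $\beta>0$ is the relaxation time, and $\sigma>0$ is the strength of the thermal Brownian motion $\mathcal W$.

Flandoli and Tahraoui \cite{FT} took $u$ to be a large-scale field $u_L$ plus a white-in-time field of space scale $1/N$. They derived an effective equation as $N\to\infty$ and read the power law off its stationary solutions. The purpose of this paper is to prove their limit theorem by a much shorter argument. We also prove the existence and uniqueness theorems on which it rests, so no result of \cite{FT} is assumed.

\subsection{Sketch of the main results}
The density $f^N(x,r,t)$ of polymers with position $x\in\T^2$ and elongation $r\in\R^2$ solves a stochastic Fokker--Planck (FP) equation. By \cite[Theorem 9]{FT}, along a subsequence and on a new probability space, $f^N$ converges weakly to the solution of
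\begin{equation}\label{limit-PDE}
\partial_t\fb+\Div_x(u_L\fb)+\Div_r\Big(\big(\nabla u_L\,r-\tfrac1\beta r\big)\fb\Big)
=\sigma^2\Delta_r\fb+\tfrac12\Div_r\big(A(r)\nabla_r\fb\big),
\end{equation}
with the same initial datum $f_0$. If $a>0$ is the intensity of the noise, the new diffusion matrix is
\begin{equation}\label{def-A}
A(r)=k_T\big(3|r|^2I-2\,r\otimes r\big),\qquad k_T=\frac{\pi\log2}{8}\,a^2 .
\end{equation}
We estimate the difference $f^N-\fb$ directly and obtain
\[
\E\sup_{t\le T}\|f^N(t)-\fb(t)\|_{H^{-1}(\T^2;L^2(\R^2))}^2
\le C\,\frac{\log(2N)}{N^2}\int_{\T^2\times\R^2}f_0^2\,(1+|r|^2)\,dx\,dr .
\]
Together with the a priori bounds, this gives every convergence stated in \cite[Theorem 9]{FT}; see Theorem~\ref{thm-limit}.

\subsection{Literature review}
\subsubsection{The scalar case}
Scaling limits in which transport noise turns into a deterministic diffusion go back to Galeati \cite{Gal}. The principle that the martingale term vanishes when the noise is spread over many modes is due to him. Flandoli, Galeati and Luo \cite{FGL} obtained rates in negative Sobolev norms by estimating stochastic convolutions. Fourier sums of the kind in our Lemma~\ref{lem-noise} are common in this literature; see for instance \cite{GL}.

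Uniqueness through an $H^{-1}$ energy estimate is an old idea, familiar from Yudovich's theorem \cite{Yud}. It\^o's formula for the $H^{-1}$ norm was used for transport noise by Coghi and Maurelli \cite{CM} and by Galeati and Luo \cite{GL2}. Uniqueness by testing against stochastic exponentials comes from \cite{LJR,Mau,FNO}.

\subsubsection{The vector fields case}
Butori and Luongo \cite{BL} controlled the random stretching of a magnetic field in negative Sobolev spaces. The scaling considered here, in which stretching survives and transport does not, appears in \cite{BFLT,FT}. Tahraoui \cite{Tah} studied a further singular limit starting from the theorem of \cite{FT}. Butori and Tahraoui \cite{BT} treated finitely extensible polymers with $u_L=0$, identifying the limit by passing to weak limits in the equation.

The closest work is \cite{FT}. The model, the notion of solution, the formula for the corrector, and the reduction of uniqueness to an equation for averages are all taken from there. Our contribution is to work with a norm that is negative in $x$ only. In this norm the limit equation is stable although it has no diffusion in $x$, and the noise is a small forcing term. We do not know of an earlier proof along these lines, or of an earlier rate for this limit.

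\subsubsection*{Structure of the paper}
Section~\ref{sec-notation} fixes the setting and Section~\ref{sec-corrector} computes the It\^o form of the equation. The results are stated in Section~\ref{sec-results}. Section~\ref{sec-idea} explains the method and proves its two estimates. Existence and uniqueness are proved in Section~\ref{sec-existence}, and the scaling limit in Section~\ref{sec-limit}.

\section{Notations, definitions and problem formulation}\label{sec-notation}

\subsection{Notations and functional setting}
Let $\T^2=(\R/2\pi\Z)^2$, $\jr=(1+|r|^2)^{1/2}$ and $y^\perp=(-y_2,y_1)$. Function spaces are over $\T^2\times\R^2$ unless stated otherwise, and $(\cdot,\cdot)$, $\|\cdot\|$ refer to $L^2$. We use the Hilbert spaces
\[
H=\{f:\jr f\in L^2\},\qquad \X=\{f\in H:\nabla_rf\in H\},\qquad
\Y=\{\phi\in\X:\Delta_x\phi\in L^2\},
\]
with $(f,h)_H=(f,\jr^2h)$ and the graph norms on $\X$ and $\Y$. The products $\phi(x)\psi(r)$, with $\phi\in C^\infty(\T^2)$ and $\psi\in C_c^\infty(\R^2)$, span a dense subspace of each of them: cut off and mollify in $r$, then truncate the Fourier series in $x$.

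Set $J=(1-\Delta_x)^{-1}$. This operator commutes with $\nabla_r$ and with multiplication by functions of $r$. It maps $C_c^\infty$ into itself, and $\X$ boundedly into $\Y$. Define
\[
(f,h)_-=(f,Jh),\qquad \|f\|_-=\|J^{1/2}f\|,\qquad [f]=\|\jr\nabla_rf\|_- .
\]
The completion of $L^2$ for $\|\cdot\|_-$ is $H_-=H^{-1}(\T^2;L^2(\R^2))$. Fourier series in $x$ give
\begin{equation}\label{J-facts}
\begin{gathered}
\|Jf\|^2+\|\nabla_xJf\|^2=\|f\|_-^2,\qquad \|\Delta_xJf\|\le\|f\|,\qquad \|\jr\nabla_rJf\|\le[f],\\
\|\Div_xF\|_-\le\|F\|,\qquad |(f,\phi)|\le\|f\|_-\big(\|\phi\|+\|\nabla_x\phi\|\big).
\end{gathered}
\end{equation}

In \cite{FT}, $V$ is the $H^2$ space for the measure $\jr^4dx\,dr$, and $U$ is a Hilbert space densely and compactly embedded in $V$. Thus $U$ embeds densely in $\Y$, and $H_-\hookrightarrow U'$ by \eqref{J-facts}. As in \cite{FT}, $L^2_{w-*}(\Omega;L^\infty(0,T;H))$ denotes the dual of $L^2(\Omega;L^1(0,T;H))$. It contains every measurable process $f$ with $\E\|f\|^2_{L^\infty(0,T;H)}<\infty$.

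Throughout, $T>0$, $f_0\in H$, and $u_L\in C([0,T];C^2(\T^2;\R^2))$ is divergence free. Constants $C$ depend only on $a,\beta,\sigma,T$ and $\sup_t\|u_L(t)\|_{C^2}$, unless stated otherwise.

\subsection{Assumptions on the noise}
Let $(W^k)_{k\in\Z^2\setminus\{0\}}$ be independent Brownian motions on a filtered space $(\Omega,\mathcal F,(\mathcal F_t),P)$ satisfying the usual conditions, and let $(\G_t)$ be the completed filtration they generate. Put $K_+=\{k\in\Z^2:k_1>0,\text{ or }k_1=0<k_2\}$ and $K_-=-K_+$. For $N\in\N^*$ and $k$ in the shell $S_N=\{k\in\Z^2:N\le|k|\le2N\}$, let
\[
\theta_k=\frac a{|k|^2},\qquad
\sigma_k^N(x)=\theta_k\frac{k^\perp}{|k|}\cos k\cdot x\quad(k\in K_+),\qquad
\sigma_k^N(x)=\theta_k\frac{k^\perp}{|k|}\sin k\cdot x\quad(k\in K_-).
\]
Outside the shell $\sigma_k^N=0$, and $\sum_k$ means $\sum_{k\in S_N}$. Since $\#S_N\le CN^2$,
\begin{equation}\label{theta}
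\sum_k\theta_k^2\le CN^{-2},\qquad \sum_k\theta_k^2|k|^2\le C .
\end{equation}

\subsection{Three standard tools}
Let $G$ be the set of families $g=(g_k)$ in $L^2(0,T)$ with finitely many nonzero members. Let $e_g$ solve $de_g=e_g\sum_{l}g_l\,dW^l$ with $e_g(0)=1$. Then $\E\sup_te_g(t)^2<\infty$.

\begin{lemma}[{\cite[Lemma 1.1.2]{Nua}}]\label{lem-dense}
For each $t$, the variables $e_g(t)$, $g\in G$, span a dense subspace of $L^2(\Omega,\G_t,P)$.
\end{lemma}

\begin{lemma}[It\^o's formula]\label{lem-ito}
Let $y_0\in H_-$. Let $y$, $\ell$ and finitely many $z_k$ be progressively measurable and square integrable on $\Omega\times(0,T)$, with values in $\X$, $\Y'$ and $H_-$ respectively. Suppose that for each $\phi\in\Y$ and almost every $(\omega,t)$,
\[
(y(t),\phi)=(y_0,\phi)+\int_0^t\ell(s,\phi)\,ds+\sum_k\int_0^t(z_k,\phi)\,dW^k .
\]
Then $y$ has an adapted version, continuous in $H_-$, for which this holds for all $t$. Moreover $\E\sup_t\|y(t)\|_-^2<\infty$ and
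\[
\|y(t)\|_-^2=\|y_0\|_-^2+\int_0^t\Big(2\ell(s,Jy)+\sum_k\|z_k\|_-^2\Big)ds+2\sum_k\int_0^t(y,z_k)_-\,dW^k .
\]
\end{lemma}
\begin{proof}
Take $\phi=J\psi$ with $\psi\in\X$. The hypothesis becomes an identity in the Gelfand triple $\X\subset H_-\subset\X'$, with drift $\psi\mapsto\ell(s,J\psi)$. The statement is then the usual It\^o formula for the square of the norm; see \cite{KR} or \cite[Theorem 4.2.5]{LR}.
\end{proof}

\begin{lemma}[Gr\"onwall's inequality]\label{lem-gronwall}
Let $\eta,\mu,\rho\ge0$ be progressively measurable, with $\eta$ continuous and $\E\sup_t\eta_t<\infty$. Let $M$ be a continuous local martingale with $M_0=0$. Suppose that for all $t\le T$,
\[
\eta_t+\int_0^t\mu\,ds\le\eta_0+c\int_0^t(\eta+\rho)\,ds+M_t,\qquad
\langle M\rangle_t\le c\int_0^t\eta(\eta+\rho)\,ds .
\]
Then $\E\sup_{t\le T}\eta_t+\E\int_0^T\mu\,ds\le C(c,T)\,\E\big(\eta_0+\int_0^T\rho\,ds\big)$.
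\end{lemma}
\begin{proof}
The Burkholder--Davis--Gundy and Young inequalities give
\[
\E\sup_{s\le t}|M_s|\le\tfrac12\E\sup_{s\le t}\eta_s+C(c)\,\E\int_0^t(\eta+\rho)\,ds .
\]
Absorb the first term and apply Gr\"onwall's lemma to $t\mapsto\E\sup_{s\le t}\eta_s$. The bound on $\mu$ then follows from the hypothesis.
\end{proof}

\subsection{The stochastic Fokker--Planck equation}
For a vector field $u$ on $\T^2$, set
\[
L_u=u\cdot\nabla_x+(\nabla u\,r)\cdot\nabla_r,\qquad L_k=L_{\sigma_k^N}.
\]
The operator $L_u$ depends linearly on $u$. If $\Div u=0$, the field $(u,\nabla u\,r)$ is divergence free in $(x,r)$, so $L_u$ is skew-symmetric in $L^2$. The FP equation of \eqref{dumbbell}, for the velocity $u_L+\sum_k\sigma_k^N\circ\partial_tW^k$, is formally
\begin{equation}\label{strat}
df^N=\Big(-L_{u_L}f^N+\tfrac1\beta\Div_r(rf^N)+\sigma^2\Delta_rf^N\Big)dt-\sum_kL_kf^N\circ dW^k .
\end{equation}
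As in \cite{FT}, the equation we study is its It\^o form.

\section{It\^o--Stratonovich correctors}\label{sec-corrector}

Define
\[
\alpha_N=\frac18\sum_k\theta_k^2,\qquad
A_N(r)=\frac{a^2}2\sum_k\frac{(k\cdot r)^2}{|k|^6}\,k^\perp\otimes k^\perp,\qquad
D_N=\sigma^2I+\tfrac12A_N .
\]
We allow $N=\infty$, with $\alpha_\infty=0$, $A_\infty=A$ and no noise. Parts (i) and (ii) below are the computation of \cite[Section 3]{FT}.\footnote{The order of $\alpha_N$ is $N^{-2}$, not $N^{-3}$ as printed in the arXiv version of \cite{FT}. The argument there needs only $\alpha_N\to0$.}

\begin{lemma}\label{lem-corrector}
\begin{enumerate}
\item[(i)] For finite $N$, $\ \frac12\sum_kL_k^2=\alpha_N\Delta_x+\frac12\Div_r(A_N\nabla_r\,\cdot\,)$.
\item[(ii)] $\alpha_N\le CN^{-2}$ and $|A_N(r)-A(r)|\le CN^{-1}|r|^2$.
\item[(iii)] There is $\kappa=\kappa(a,\sigma)>0$ such that $D_N(r)\ge\kappa\jr^2I$ for all $N\le\infty$.
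\end{enumerate}
\end{lemma}
\begin{proof}
(i) The field $\xi_k=(\sigma_k^N,\nabla\sigma_k^Nr)$ is divergence free, so $L_k^2=\Div(\xi_k\otimes\xi_k\nabla\,\cdot\,)$ in the variables $(x,r)$. For $k\in K_+$ and $p=\theta_kk^\perp/|k|$,
\[
\xi_k=\big(p\cos k\cdot x,\,-(k\cdot r)p\sin k\cdot x\big),\qquad
\xi_{-k}=\big(p\sin k\cdot x,\,(k\cdot r)p\cos k\cdot x\big).
\]
Hence $\xi_k\otimes\xi_k+\xi_{-k}\otimes\xi_{-k}$ is block diagonal, with blocks $p\otimes p$ and $(k\cdot r)^2p\otimes p$. Sum over $S_N\cap K_+$. The second block gives $A_N$. The first gives $2\alpha_NI$, because $S_N$ is invariant under $k\mapsto k^\perp$.

(ii) The first bound is \eqref{theta}. By homogeneity, $A_N(r)$ is the Riemann sum of mesh $1/N$ for
\[
\frac{a^2}2\int_{1\le|y|\le2}\frac{(y\cdot r)^2}{|y|^6}\,y^\perp\otimes y^\perp\,dy
=\frac{a^2\log2}2\int_{|e|=1}(e\cdot r)^2\,e^\perp\otimes e^\perp\,de .
\]
In a frame whose first axis is along $r$, the last integral is $\frac\pi4|r|^2\operatorname{diag}(1,3)$. So the expression equals $A(r)$. The integrand and its $y$-gradient are $O(|r|^2)$, and $O(N)$ cells meet the boundary of the annulus. This gives the error bound.

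(iii) Let $r,\zeta$ be unit vectors. The $k$-th term of $A_N(r)\zeta\cdot\zeta$ is positive unless $k$ is parallel to $r^\perp$ or to $\zeta$. The shell contains the pairwise non-parallel vectors $(N,0)$, $(0,N)$, $(N,N)$. By compactness and homogeneity, $A_N\ge c_N|r|^2I$ with $c_N>0$. Since $A\ge k_T|r|^2I$, part (ii) lets us take $\inf_Nc_N>0$.
\end{proof}

The It\^o form of \eqref{strat} is therefore
\begin{equation}\label{ito-FP}
df^N=\A_Nf^N\,dt-\sum_kL_kf^N\,dW^k,\qquad f^N(0)=f_0,
\end{equation}
where
\[
\A_Nh=-L_{u_L}h+\tfrac1\beta\Div_r(rh)+\alpha_N\Delta_xh+\Div_r(D_N\nabla_rh).
\]
For $N=\infty$ this is \eqref{limit-PDE}. For divergence-free $u\in C^2$, $f\in\X$ and $\phi\in\Y$, put
\[
B_N^u(f,\phi)=\Big(f,\;L_u\phi-\tfrac1\beta r\cdot\nabla_r\phi+\alpha_N\Delta_x\phi\Big)-(D_N\nabla_rf,\nabla_r\phi).
\]
Then $B_N^{u_L}(h,\phi)=(\A_Nh,\phi)$ for $h\in C_c^\infty$, and
\begin{equation}\label{B-bound}
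|B_N^u(f,\phi)|\le C\big(\|u\|_{C^1}\|f\|+\|f\|_\X\big)\|\phi\|_\Y .
\end{equation}

\section{Main results}\label{sec-results}

Let $N\le\infty$ and let $u\in L^2(0,T;C^2(\T^2;\R^2))$ be divergence free. We say that $v$ \emph{solves} $(P_N^u)$ if $v\in L^\infty(0,T;H)\cap L^2(0,T;\X)$ and, for each $\phi\in\Y$ and almost every $t$,
\begin{equation}\label{det}
(v(t),\phi)=(f_0,\phi)+\int_0^tB_N^{u(s)}(v(s),\phi)\,ds .
\end{equation}
The weak form of \eqref{limit-PDE} is $(P_\infty^{u_L})$. The following notion is that of \cite[Definition 5]{FT}.

\begin{definition}\label{def-sol}
An $(\mathcal F_t)$-adapted process $f^N$ is a \emph{quasi-regular weak solution} of \eqref{ito-FP} if:
\begin{enumerate}
\item $f^N\in L^2_{w-*}(\Omega;L^\infty(0,T;H))$ and $\nabla_rf^N\in L^2(\Omega\times(0,T);H)$;
\item its paths are almost surely weakly continuous in $H$;
\item for each $\phi\in\Y$, almost surely, for all $t\le T$,
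\begin{equation}\label{weak}
(f^N(t),\phi)=(f_0,\phi)+\int_0^tB_N^{u_L}(f^N,\phi)\,ds+\sum_k\int_0^t(f^N,L_k\phi)\,dW^k;
\end{equation}
\item for each $g\in G$, the average $\E[f^N(t)e_g(t)]$ is weakly continuous in $H$ and solves $(P_N^{u_g})$, where $u_g=u_L+\sum_kg_k\sigma_k^N$.
\end{enumerate}
\end{definition}

\begin{remark}
The test functions in \cite{FT} are taken in $U$, in $V$, or among the products $\phi(x)\psi(r)$. By density and \eqref{B-bound}, these choices are equivalent to ours. In (4), the arXiv version of \cite{FT} prints $u_L-\sum_kg_k\sigma_k^N$. It\^o's product rule gives the plus sign (Section~\ref{sec-exist-proof}), and the sign plays no role in the proofs.
\end{remark}

The next three theorems contain Theorems 7, 8 and 9 of \cite{FT}, respectively.

\begin{theorem}\label{thm-exist}
For each $N\in\N^*$, equation \eqref{ito-FP} has a $(\G_t)$-adapted quasi-regular weak solution, and it satisfies
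\begin{equation}\label{apriori}
\E\sup_{t\le T}\|f^N(t)\|_H^2+\E\int_0^T\|\nabla_rf^N\|_H^2\,dt\le C\|f_0\|_H^2 .
\end{equation}
\end{theorem}
\begin{proof}See Section~\ref{sec-exist-proof}.\end{proof}

\begin{theorem}\label{thm-unique}
Let $f_1^N,f_2^N$ be quasi-regular weak solutions with the same initial datum. If $(f_i^N(t),\phi)$ is $(\G_t)$-adapted for $i=1,2$ and all $\phi\in V$, then $f_1^N=f_2^N$.
\end{theorem}
\begin{proof}See Section~\ref{sec-unique-proof}.\end{proof}

\begin{theorem}\label{thm-limit}
The limit problem $(P_\infty^{u_L})$ has exactly one solution $\fb$, and the solutions $f^N$ of Theorem~\ref{thm-exist} satisfy
\begin{equation}\label{rate}
\E\sup_{t\le T}\|f^N(t)-\fb(t)\|_-^2+\E\int_0^T[f^N-\fb]^2\,dt\le C\,\frac{\log(2N)}{N^2}\,\|f_0\|_H^2 .
\end{equation}
On the given probability space, and along the whole sequence,
\begin{align*}
f^N&\to\fb &&\text{almost surely in }C([0,T];H_-),\text{ hence in }C([0,T];U'),\\
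f^N&\overset{*}{\rightharpoonup}\fb &&\text{in }L^2_{w-*}(\Omega;L^\infty(0,T;H)),\\
\nabla_rf^N&\rightharpoonup\nabla_r\fb &&\text{in }L^2(\Omega;L^2(0,T;H)).
\end{align*}
Moreover, $\fb$ is the only process with the regularity in Definition~\ref{def-sol}(1) that almost surely satisfies \eqref{det}, with $N=\infty$ and $u=u_L$, for each product test function.
\end{theorem}
\begin{proof}See Section~\ref{sec-limit}.\end{proof}

\section{About the proofs and the two basic estimates}\label{sec-idea}

There are two obstacles to estimating $f^N-\fb$ in $L^2$. The solutions have no $x$-derivative, so they cannot serve as test functions. Also, the It\^o term $\sum_k\|L_kf^N\|^2$, when finite, has no reason to be small. In \cite{FT}, uniqueness is proved by mollification and commutator estimates. Convergence is proved by higher moments, time regularity, tightness and Skorokhod's theorem.

Testing with $J(f^N-\fb)$ removes both obstacles. This function lies in $\Y$, so it is admissible as it stands. The two lemmas below show that the drift still obeys an energy inequality and that the It\^o term is now small. The only other ingredient is \eqref{apriori}, which comes from a plain Galerkin scheme. That scheme needs no added correction term, because we never split $L_k$ into its transport and stretching parts there.

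\subsection{The drift}
\begin{lemma}\label{lem-drift}
For $N\le\infty$, divergence-free $u\in C^2(\T^2;\R^2)$ and $f\in\X$,
\[
2B_N^u(f,Jf)+\kappa[f]^2\le C\big(1+\|u\|_{C^2}^2\big)\|f\|_-^2 .
\]
\end{lemma}
\begin{proof}
By \eqref{B-bound} and density we may assume $f\in C_c^\infty$. Let $h=Jf$, so that $f=h-\Delta_xh$, and write $\partial_i=\partial_{x_i}$. Since $\partial_iL_u=L_u\partial_i+L_{\partial_iu}$,
\[
(f,L_uh)=(h,L_uh)+\sum_i(\partial_ih,L_u\partial_ih)+\sum_i(\partial_ih,L_{\partial_iu}h).
\]
The first two terms vanish by skew-symmetry. By \eqref{J-facts},
\[
|(f,L_uh)|\le C\|u\|_{C^2}\|\nabla_xh\|\big(\|\nabla_xh\|+\|\jr\nabla_rh\|\big)
\le C\|u\|_{C^2}\|f\|_-\big(\|f\|_-+[f]\big).
\]
The other operators in $B_N^u$ commute with $J^{1/2}$. With $q=J^{1/2}f$, their contribution is
\[
-\tfrac1\beta(q,r\cdot\nabla_rq)-\alpha_N\|\nabla_xq\|^2-(D_N\nabla_rq,\nabla_rq)\le\tfrac1\beta\|f\|_-^2-\kappa[f]^2,
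\]
by an integration by parts and Lemma~\ref{lem-corrector}(iii). Add the two bounds and use Young's inequality.
\end{proof}

\subsection{The noise}
\begin{lemma}\label{lem-noise}
For $N\in\N^*$ and $f\in\X$ we have $L_kf\in H_-$, $(f,L_k\phi)=-(L_kf,\phi)$ for $\phi\in\Y$, and
\[
\sum_k\|L_kf\|_-^2\le C\,\frac{\log(2N)}{N^2}\,\|f\|_\X^2 .
\]
\end{lemma}
\begin{proof}
By density it suffices to prove the bound for $f\in C_c^\infty$. Write
\[
L_kf=\Div_x(\sigma_k^Nf)+\sum_{j,l}\partial_{x_l}(\sigma_k^N)_j\;r_l\partial_{r_j}f .
\]
By \eqref{J-facts} and \eqref{theta}, $\sum_k\|\Div_x(\sigma_k^Nf)\|_-^2\le CN^{-2}\|f\|^2$.

Each $\partial_{x_l}(\sigma_k^N)_j$ is a combination of $e^{\pm ik\cdot x}$ with coefficients at most $a/N$ in modulus. Each $F=r_l\partial_{r_j}f$ satisfies $\|F\|\le\|f\|_\X$. So it remains to show that $\sum_k\|e^{ik\cdot x}F\|_-^2\le C\log(2N)\|F\|^2$. With $F=\sum_nF_n(r)e^{in\cdot x}$,
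\[
\sum_k\|e^{ik\cdot x}F\|_-^2=4\pi^2\sum_{n\in\Z^2}\|F_n\|_{L^2(\R^2)}^2\sum_k\frac1{1+|n+k|^2}.
\]
Split the inner sum according to whether $|n+k|\le N$. For every $n$ it is at most
\[
\sum_{|m|\le N}\frac1{1+|m|^2}+\frac{\#S_N}{N^2}\le C\log(2N).\qedhere
\]
\end{proof}

\section{Existence and uniqueness of solutions to \texorpdfstring{\eqref{ito-FP}}{the stochastic equation}}\label{sec-existence}

\subsection{A priori estimates}
\begin{lemma}\label{lem-energy}
For $N\le\infty$ and $h\in C_c^\infty$,
\[
2(\A_Nh,h)_H+\sum_k\|L_kh\|_H^2+2\sigma^2\|\nabla_rh\|_H^2\le C\|h\|_H^2,\qquad
\sum_k(L_kh,h)_H^2\le C\|h\|_H^4 .
\]
\end{lemma}
\begin{proof}
Let $N$ be finite. By Lemma~\ref{lem-corrector}(i), the second-order part of $\A_N$ is $\sigma^2\Delta_r+\frac12\sum_kL_k^2$. The chain rule therefore gives the pointwise identity
\[
2h\A_Nh+\sum_k(L_kh)^2+2\sigma^2|\nabla_rh|^2=\A_N(h^2)+\tfrac2\beta h^2 .
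\]
Multiply by $\jr^2$ and integrate by parts. The right side becomes
\[
\int h^2\Big(2r\cdot\nabla u_L\,r+\tfrac2\beta+4\sigma^2+\Div_r(A_Nr)\Big)dx\,dr .
\]
This is at most $C\|h\|_H^2$, since the entries of $A_N$ are quadratic forms in $r$ whose coefficients are bounded in $N$. For $N=\infty$, drop the nonnegative sum and let $N\to\infty$.

Finally, $2(L_kh,h)_H=-\int h^2L_k\jr^2$ and $|L_k\jr^2|\le2\theta_k|k|\jr^2$. The second inequality follows from \eqref{theta}.
\end{proof}

\subsection{Existence of a solution}\label{sec-exist-proof}
We prove Theorem~\ref{thm-exist}. The first two steps allow $N=\infty$. In that case everything is deterministic, and they produce a solution $\fb\in C([0,T];H_-)$ of $(P_\infty^{u_L})$ satisfying \eqref{apriori}.

\subsubsection*{Step 1: Galerkin approximation}
Choose $\phi_1,\phi_2,\ldots\in C_c^\infty$ with dense span in $\Y$. Let $P_m$ be the $H$-orthogonal projection onto the span of $\jr^{-2}\phi_1,\ldots,\jr^{-2}\phi_m$. Let $f_m$ solve the finite-dimensional linear equation
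\[
df_m=P_m\A_Nf_m\,dt-\sum_kP_mL_kf_m\,dW^k,\qquad f_m(0)=P_mf_0 .
\]
For $j\le m$ and $h\in H$ we have $(P_mh,\phi_j)=(h,\phi_j)$. Hence $f_m$ satisfies \eqref{weak} exactly for $\phi=\phi_1,\ldots,\phi_m$. It\^o's formula reads
\[
d\|f_m\|_H^2=\Big(2(\A_Nf_m,f_m)_H+\sum_k\|P_mL_kf_m\|_H^2\Big)dt-2\sum_k(L_kf_m,f_m)_H\,dW^k .
\]
Since $P_m$ is a contraction in $H$, Lemma~\ref{lem-energy} and Lemma~\ref{lem-gronwall} with $\rho=0$ show that $f_m$ satisfies \eqref{apriori}, uniformly in $m$ and $N$.

\subsubsection*{Step 2: Passage to the limit}
A subsequence converges weakly, in the Hilbert space of $(\G_t)$-progressive elements of $L^2(\Omega\times(0,T);\X)$, to some $f^N$. The left side of \eqref{apriori}, with an essential supremum, is convex on this space. It is strongly lower semicontinuous by Fatou's lemma, hence weakly lower semicontinuous. So $f^N$ inherits the bound.

Each term of \eqref{weak} that involves the solution depends on it linearly and boundedly, with values in $L^2(\Omega\times(0,T))$. Therefore $f^N$ satisfies \eqref{weak} for almost every $(\omega,t)$, first for $\phi=\phi_j$ and then for every $\phi\in\Y$.

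By Lemma~\ref{lem-ito} with $z_k=-L_kf^N$, which Lemma~\ref{lem-noise} permits, $f^N$ has an adapted version that is continuous in $H_-$ and satisfies \eqref{weak} for all $t$. A path that is continuous in $H_-$ and essentially bounded in $H$ obeys the same bound at every time and is weakly continuous in $H$. This proves \eqref{apriori} and (1)--(3).

\subsubsection*{Step 3: The averages}
Let $v(t)=\E[f^N(t)e_g(t)]$. By the Cauchy--Schwarz inequality, $v\in L^\infty(0,T;H)\cap L^2(0,T;\X)$. By dominated convergence, $v$ is weakly continuous in $H$. It\^o's product rule gives
\[
(f^N(t),\phi)\,e_g(t)=(f_0,\phi)+\int_0^te_g\Big(B_N^{u_L}(f^N,\phi)+\sum_kg_k\,(f^N,L_k\phi)\Big)ds+M_t,
\]
where $M$ is a local martingale. The other terms have integrable suprema in $t$, so $M$ is a martingale. The bracket equals $B_N^{u_g}(f^N,\phi)$, because $L_u$ is linear in $u$. Taking expectations proves (4).\qed

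\subsection{Uniqueness of quasi-regular weak solutions}\label{sec-unique-proof}
\begin{lemma}\label{lem-unique}
For $N\le\infty$ and divergence-free $u\in L^2(0,T;C^2(\T^2;\R^2))$, the problem $(P_N^u)$ has at most one solution.
\end{lemma}
\begin{proof}
Let $v$ be the difference of two solutions. By \eqref{B-bound}, $B_N^u(v,\cdot)\in L^2(0,T;\Y')$. Lemma~\ref{lem-ito} without noise and Lemma~\ref{lem-drift} give
\[
\|v(t)\|_-^2=2\int_0^tB_N^u(v,Jv)\,ds\le C\int_0^t\big(1+\|u\|_{C^2}^2\big)\|v\|_-^2\,ds .
\]
Gr\"onwall's lemma gives $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-unique}]
Let $f=f_1^N-f_2^N$. By (4) and Lemma~\ref{lem-unique}, $\E[(f(t),\phi)\,e_g(t)]=0$ for all $t\le T$, $\phi\in V$ and $g\in G$. The variable $(f(t),\phi)$ lies in $L^2(\Omega,\G_t,P)$, so it vanishes by Lemma~\ref{lem-dense}. Taking countable dense sets of $t$ and $\phi$ and using weak continuity, we get $f=0$ almost surely.
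\end{proof}

\section{Diffusion scaling limit as \texorpdfstring{$N\to+\infty$}{N tends to infinity}}\label{sec-limit}

We now prove Theorem~\ref{thm-limit}. The solution $\fb$ was constructed in Section~\ref{sec-exist-proof}.

\subsection{The error estimate}
Set
\[
y=f^N-\fb,\qquad \rho=\frac{\log(2N)}{N^2}\big(\|f^N\|_\X^2+\|\fb\|_\X^2\big).
\]
Subtracting the two equations shows that $y$ satisfies the hypothesis of Lemma~\ref{lem-ito} with $y_0=0$, $z_k=-L_kf^N$ and
\[
\ell(s,\phi)=B_\infty^{u_L}(y,\phi)+\alpha_N(f^N,\Delta_x\phi)-\tfrac12\big((A_N-A)\nabla_rf^N,\nabla_r\phi\big).
\]
Take $\phi=Jy$. Use Lemma~\ref{lem-drift} for the first term, and Lemma~\ref{lem-corrector}(ii) with \eqref{J-facts} for the other two. Then
\begin{align*}
2\ell(s,Jy)&\le C\|y\|_-^2-\kappa[y]^2+CN^{-2}\|f^N\|\,\|y\|+CN^{-1}\|\nabla_rf^N\|_H\,[y]\\
&\le C\|y\|_-^2-\tfrac\kappa2[y]^2+C\rho .
\end{align*}
By Lemma~\ref{lem-noise}, $\sum_k\|z_k\|_-^2\le C\rho$. Hence Lemma~\ref{lem-ito} gives
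\[
\|y(t)\|_-^2+\frac\kappa2\int_0^t[y]^2ds\le C\int_0^t\big(\|y\|_-^2+\rho\big)ds+M_t,
\qquad \langle M\rangle_t\le C\int_0^t\|y\|_-^2\,\rho\,ds,
\]
where $M_t=2\sum_k\int_0^t(y,z_k)_-\,dW^k$. By \eqref{apriori},
\[
\E\int_0^T\rho\,ds\le C\,\frac{\log(2N)}{N^2}\,\|f_0\|_H^2 .
\]
Lemma~\ref{lem-gronwall} now proves \eqref{rate}.

\subsection{Passage to the limit}
The right side of \eqref{rate} is summable in $N$. Therefore $\sum_N\sup_t\|f^N(t)-\fb(t)\|_-^2<\infty$ almost surely, which gives the first convergence.

For $\phi\in C_c^\infty$, an integration by parts in $r$ and \eqref{J-facts} give
\[
|(y,\phi)_H|+|(\partial_{r_j}y,\phi)_H|\le C_\phi\|y\|_- .
\]
So, by \eqref{rate}, the two weak convergences hold against every $\mathbf 1_\Gamma\,\phi$ with $\Gamma\subset\Omega\times(0,T)$ measurable. These functions span dense subspaces of $L^2(\Omega;L^1(0,T;H))$ and of $L^2(\Omega;L^2(0,T;H))$. By \eqref{apriori}, the sequences $f^N$ and $\nabla_rf^N$ are bounded in the respective duals. Both weak convergences follow.

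\subsection{Uniqueness of the limit problem}
Uniqueness for $(P_\infty^{u_L})$ is a case of Lemma~\ref{lem-unique}. Consider a process as in the last assertion of the theorem, and fix countably many product test functions with dense span in $\Y$. Outside a single null set, its paths satisfy \eqref{det} for all of them. By \eqref{B-bound} these paths solve $(P_\infty^{u_L})$, so they equal $\fb$. This completes the proof of Theorem~\ref{thm-limit}.\qed

\subsection{About the 3D case}
The same proof covers the three-dimensional noise proposed at the end of \cite{FT}. In real form, that noise consists of the fields $p_{k,j}\cos k\cdot x$ and $p_{k,j}\sin k\cdot x$, $j=1,2$, for one $k$ from each pair $\pm k$ in the shell $S_N\subset\Z^3$. Here $p_{k,1},p_{k,2},k$ are mutually orthogonal, and $|p_{k,j}|=c|k|^{-5/2}$ for a constant $c>0$.

The bounds \eqref{theta} hold with $\theta_k=c|k|^{-5/2}$. The pairing in Lemma~\ref{lem-corrector} and the cubic symmetry of the shell give $\alpha_N=\frac{c^2}6\sum_k|k|^{-5}$ and
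\[
A_N(r)=\frac{c^2}2\sum_k\frac{(k\cdot r)^2}{|k|^5}\Big(I-\frac{k\otimes k}{|k|^2}\Big)
=\frac{4\pi\log2}{15}\,c^2\big(2|r|^2I-r\otimes r\big)+O\big(N^{-1}|r|^2\big).
\]
For part (iii) of that lemma, suppose for instance that $r_1\ne0$. Then $(N,0,0)$ and at least one of $(N,\pm N,0)$ are not orthogonal to $r$, and these two vectors cannot both be parallel to $\zeta$.

In Lemma~\ref{lem-noise}, the coefficients are now $O(N^{-3/2})$ and the inner sum is $O(N)$. Everywhere else, only bounded lower-order coefficients change. Thus Theorems~\ref{thm-exist}--\ref{thm-limit} hold in 3D with the limit matrix above, and with $N^{-2}$ in place of $N^{-2}\log(2N)$ in \eqref{rate}.

\end{document}
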